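\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref, mathpazo}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\GGm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\chow}[2]{#1 /\!\!\!/\! #2}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\TS}{T\bS}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\St}{Star}
\DeclareMathOperator{\Span}{span}

\title{Initial degenerations of spinor varieties by elimination}
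\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Corey's theorem that the initial degenerations of the spinor variety $\bS_n$ are smooth and irreducible for $n\leq 5$. An observation about directed graphs on five vertices replaces the computer enumeration of subdivisions, and shows that each degeneration is an open subset of a torus. We also reprove the closed immersion into the limit of $\Delta$-matroid strata, and find the log canonical model of the Chow quotient of $\bS_5$ by hand.

\smallskip
\noindent \textbf{Keywords}: Spinor varieties, initial degenerations, Clebsch graph, Chow quotient.
\end{abstract}

\maketitle

\section{Introduction}

The maximal isotropic subspaces of a nondegenerate quadratic space of dimension $2n$ form two families, each parameterized by the spinor variety $\bS_n$. The homogeneous coordinates of $\bS_n$, called Wick coordinates, are indexed by the vertices of the half-cube $\Delta(n)$. Let $\bS_n^{\circ}$ be the locus where none of them vanishes, and let $\TS_n^{\circ}$ be its tropicalization. A vector $w\in \TS_n^{\circ}$ determines an initial degeneration $\init_w\bS_n^{\circ}$ and a regular subdivision $\Delta_w$ of $\Delta(n)$. Every cell $Q$ of $\Delta_w$ is the polytope of an even $\Delta$-matroid $M_Q$ \cite{Rincon}, and so it defines a stratum $\bS_{M_Q}\subset \bS_n$.

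Building on his work on Grassmannians \cite{CoreyGr}, Corey proved three theorems about these objects in \cite{Corey}. We prove all three without using any result of that paper. The first compares the degeneration with the strata.

\begin{theorem}
\label{thm:immersion}
For all $n$ and all $w\in\TS_n^{\circ}$, the coordinate projections embed $\init_w\bS_n^{\circ}$ as a closed subscheme of $\varprojlim_{Q\in\Delta_w}\bS_{M_Q}$.
\end{theorem}

The original proof inspects the defining quadrics term by term. Balla, Corey, Makhlin, and Schleis \cite{BCMS} later treated general homogeneous ideals, by shifting $w$ so that it vanishes on a given cell. In \S\ref{sec:limits} we condense their argument to one lemma and the connectedness of the graph of a polytope; we claim no new idea there. Our main simplification concerns the second theorem.

\begin{theorem}
\label{thm:smooth}
For $n\leq 5$ and $w\in\TS_n^{\circ}$, the scheme $\init_w\bS_n^{\circ}$ is smooth and irreducible. In fact, a coordinate projection maps it isomorphically onto a dense open subset of a torus of dimension $\binom{n}{2}$.
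\end{theorem}

Corey's proof of the first assertion for $n=5$ starts from a computer enumeration of the $19$ nontrivial symmetry classes of subdivisions. It then develops a calculus of inverse limits over adjacency graphs and evaluates a limit for each class. The proof in \S\ref{sec:elimination} takes less than a page and treats all $w$ at once. It needs no subdivisions, matroids, or limits, and it is independent of Theorem \ref{thm:immersion}. We find five quadrics whose initial forms can be solved one after another, each for a new variable. They exist because a directed graph on five vertices, with at least two arrows leaving each vertex, has a vertex that can be reached from all the others.

Successive elimination is a familiar tool for matroid strata and their limits, see \cite{CoreyLuber}. The closest instance is the notion of a \textit{leaf order} in \cite{CoreyE6}, which is applied to the strata of $E_6/P_6$ after a check over $230$ orbits. Our final step, a comparison of dimensions, is the one used in \cite{CoreyGr, Corey}. The new point is a uniform reason for an elimination order to exist among the initial forms themselves.

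The third theorem concerns the Chow quotient $\chow{\bS_5}{H}$ by the diagonal torus $H$ of the orthogonal group. As in \cite{Corey}, and following \cite{KSZ}, this is the closure of $\bS_5^{\circ}/H$ in the toric variety of the secondary fan of $\Delta(5)$. Let $\Sigma_5$ be the fan of secondary cones contained in $\TS_5^{\circ}$, taken modulo its lineality space. Merging $60$ pairs of maximal cones gives a fan $\Sigma_5'$, defined in \S\ref{sec:walls}. Let $Y$ be the closure of $\bS_5^{\circ}/H$ in the toric variety of $\Sigma_5'$.

\begin{theorem}
\label{thm:lc}
The variety $\chow{\bS_5}{H}$ is smooth, and its boundary is a simple normal crossings divisor. Its log canonical model is $Y$, and the morphism $\chow{\bS_5}{H}\to Y$ given by the refinement of fans is a log crepant resolution.
\end{theorem}

In \cite{Corey} the cones of $\Sigma_5$ are computed by machine, and an ampleness criterion of Hacking, Keel, and Tevelev \cite{HKT} is verified by a rank computation for each orbit. In \S\ref{sec:chow} we recognize Corey's maximal cones in terms of cubes and pentagons in the Clebsch graph, and prove this description directly. The same criterion then holds for a single reason: three maximal cones meet at every wall of $\Sigma_5'$.

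\subsection*{Conventions}
We work over an algebraically closed field $\kk$ of characteristic $0$. We write $[n]=\{0,\ldots,n-1\}$, use $\sd$ for symmetric difference, and omit braces from small sets. The indicator vector of $\lambda\subset[n]$ is $e_{\lambda}\in\RR^n$. A function on a family of subsets of $[n]$ is \textit{affine} if it has the form $\lambda\mapsto c+\langle u,e_{\lambda}\rangle$.

\section{The pure spinor variety}
\label{sec:spinor}

Let $E(n)=\{\lambda\subset[n] : n-|\lambda| \text{ is even}\}$, so that $\Delta(n)=\conv\{e_\lambda : \lambda\in E(n)\}$. The spinor variety $\bS_n\subset\PP(\kk^{E(n)})$ is irreducible of dimension $\binom n2$. Its ideal $I_n$ is generated by the \textit{Wick quadrics}
\begin{equation*}
\sum_{i\in\mu\sd\nu}\pm\, q_{\mu\sd i}\,q_{\nu\sd i},
\end{equation*}
where $\mu,\nu\subset [n]$ lie outside $E(n)$ and $|\mu\sd\nu|\geq 4$; see \cite[\S 2]{Rincon}. The signs will play no role. In particular, $I_n$ is homogeneous for the multigrading $\deg q_{\lambda}=(1,e_{\lambda})$. For $n\leq 3$ there are no equations, and $\bS_4\subset\PP^7$ is cut out by one quadric with four terms in disjoint pairs of variables.

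The equations of $\bS_5\subset \PP^{15}$ are recorded by a graph. For $i\in[5]$, define an involution of $E(5)$ by $g_i\lambda=\lambda\sd([5]\setminus i)$. These involutions commute and satisfy $g_0g_1g_2g_3g_4=1$. They generate a group of order $16$ that acts simply transitively. Thus, for any $o\in E(5)$, the elements of $E(5)$ are $o$, the five $g_ko$, and the ten $g_jg_ko$ with $j<k$. The \textit{Clebsch graph} has vertex set $E(5)$ and edges $\{\lambda,g_i\lambda\}$, and we call $i$ the \textit{direction} of such an edge.

The ten \textit{halves} of $E(5)$ are the sets $F_i^{+}=\{\lambda : i\in\lambda\}$ and $F_i^{-}=\{\lambda : i\notin\lambda\}$. By definition,
\begin{equation}
\label{eq:halves}
g_i \text{ preserves } F_i^{+} \text{ and } F_i^{-}, \text{ while } g_j \text{ exchanges them for } j\neq i.
\end{equation}
Hence each edge lies in exactly one half, which we call its \textit{color}, and the four edges of color $F$ partition $F$. The Wick quadrics of $\bS_5$ are
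\begin{equation}
\label{eq:quadrics}
\sum_{\{\lambda,\mu\} \text{ of color } F}\pm\, q_{\lambda}q_{\mu}, \hspace{20pt} \text{one for each half } F.
\end{equation}

Finally, we recall initial degenerations. For a nonempty finite set $A$, let $T_A$ be the dense torus of $\PP(\kk^A)$. Given $w\in\RR^A$, the initial form $\init_wf$ of a polynomial $f$ is the sum of its terms of least $w$-weight. If $Z\subset T_A$ is defined by a homogeneous ideal $I$, then $\init_wZ\subset T_A$ is defined by the forms $\init_wf$ with $f\in I$, and $\Trop Z=\{w : \init_wZ\neq\emptyset\}$. We use two standard facts about an irreducible variety $Z$ of dimension $d$. Each nonempty $\init_wZ$ has dimension $d$ \cite[Lemma~2.4.12]{MS}. Modulo constants, $\Trop Z$ is the support of a pure $d$-dimensional fan that is balanced for positive multiplicities \cite[Theorem~3.3.5]{MS}.

\section{Limits of spinor strata}
\label{sec:limits}

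Let $A\subset E(n)$ be nonempty. Write $f|_A$ for the result of setting $q_{\lambda}=0$ in $f$ for all $\lambda\notin A$. The multihomogeneous ideal $I_A=\{f|_A : f\in I_n\}$ defines a closed subscheme $\bS_A\subset T_A$, whose points are the points of $\bS_n$ with support $A$. When $A$ is the set of bases of an even $\Delta$-matroid $M$, this is the stratum $\bS_M$.

For $w\in\RR^A$, a \textit{cell} of the regular subdivision $\Delta_{A,w}$ is the set of minimizers in $A$ of $w+a$, for some affine function $a$. We identify a cell with its convex hull. The cells of $\Delta_{A,0}$ are the faces of $A$, and an inclusion between two cells of $\Delta_{A,w}$ is the inclusion of a face.

\begin{lemma}[cf. {\cite[\S 3.1]{BCMS}}]
\label{lem:projection}
If $Q\in\Delta_{A,w}$, then the projection $T_A\to T_Q$ restricts to a morphism $\init_w\bS_A\to\bS_Q$.
\end{lemma}

\begin{proof}
The ideal $I_Q$ is spanned by the $f|_Q$ with $f\in I_A$ multihomogeneous. Adding an affine function to $w$ does not change $\init_wf$, so we may assume that $w$ is zero on $Q$ and positive elsewhere. Then $f|_Q$ is the part of $f$ of weight zero, so it equals $0$ or $\init_wf$.
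\end{proof}

Taking $w=0$ gives the face morphisms $\bS_Q\to\bS_{Q'}$ for $Q'\subset Q$, which define the inverse limit. If $w\in\Trop\bS_A$, the lemma also shows that each $\bS_Q$ is nonempty, so $Q$ is the set of bases of a realizable even $\Delta$-matroid $M_Q$. Theorem \ref{thm:immersion} is the case $A=E(n)$ of the following statement, which covers every stratum.

\begin{theorem}
For $w\in\Trop\bS_A$, the coordinate projections induce a closed immersion
\begin{equation*}
\init_w\bS_A\hookrightarrow\varprojlim_{Q\in\Delta_{A,w}}\bS_Q.
\end{equation*}
\end{theorem}

\begin{proof}
Coordinate projections are compatible with one another, so Lemma \ref{lem:projection} gives a morphism to the limit, which is an affine scheme. Each edge $\{\lambda,\mu\}$ of the polytope $\conv\{e_\nu : \nu\in A\}$ is a cell, so the functions $(q_{\lambda}/q_{\mu})^{\pm1}$ are pulled back from the limit. The graph of a polytope is connected, so these functions generate the coordinate ring of $T_A$, and hence that of $\init_w\bS_A$.
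\end{proof}

\section{Affine coordinates for initial degenerations}
\label{sec:elimination}

We begin with the elimination step.

\begin{lemma}
\label{lem:elimination}
Let $Z\subset T_A$ be an irreducible closed subvariety of codimension $c$, and let $w\in\Trop Z$. Suppose that there are distinct coordinates $z_1,\ldots,z_c$ and homogeneous polynomials $f_1,\ldots,f_c$ vanishing on $Z$ such that
\begin{equation*}
\init_wf_s=a_sz_s+b_s \hspace{20pt} (1\leq s\leq c),
\end{equation*}
where $a_s$ is a monomial up to sign, and neither $a_s$ nor $b_s$ involves $z_s,\ldots,z_c$. Then forgetting $z_1,\ldots,z_c$ is an open immersion of $\init_wZ$ into the torus of the remaining coordinates.
\end{lemma}

\begin{proof}
Set one of the remaining coordinates equal to $1$, and let $R_0$ be the Laurent polynomial ring in the others. Since $a_s$ is a unit,
\begin{equation*}
R_s:=R_{s-1}[z_s^{\pm1}]/\langle a_sz_s+b_s\rangle\cong R_{s-1}[b_s^{-1}].
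\end{equation*}
Thus $\Spec R_c$ is open in the torus $\Spec R_0$, whose dimension is $\dim Z$. It contains $\init_wZ$ as a closed subscheme, and $\init_wZ$ also has dimension $\dim Z$. A proper closed subscheme of an integral variety has smaller dimension, so $\init_wZ=\Spec R_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
For $n\leq 3$, the variety $\bS_n^{\circ}$ is a torus. For $n=4$, apply Lemma \ref{lem:elimination} to the Wick quadric and any variable in its initial form.

Let $n=5$, so the codimension is $5$. Choose a Wick quadric $P$ and a variable $q_o$ that occurs in $\init_wP$. Name the other variables $y_k=q_{g_ko}$ and $x_{jk}=x_{kj}=q_{g_jg_ko}$. By \eqref{eq:halves} and \eqref{eq:quadrics}, the five Wick quadrics that do not involve $q_o$ are
\begin{equation*}
P_j=\sum_{k\neq j}\pm\, x_{jk}\,y_k \hspace{20pt} (j\in[5]).
\end{equation*}
Form a directed graph on $[5]$, with an arrow $j\to k$ whenever $x_{jk}y_k$ occurs in $\init_wP_j$. Since $w\in\TS_5^{\circ}$, no $\init_wP_j$ is a single term, so at least two arrows leave each vertex.

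We claim that some vertex can be reached from every vertex. Let $V_j$ be the set of vertices reachable from $j$, including $j$ itself, and choose $r$ with $V_r$ as small as possible. If $k\in V_r$, then $V_k\subset V_r$, so $V_k=V_r$ and $r$ can be reached from $k$. Each $V_j$ contains at least three of the five vertices, so each $V_j$ meets $V_r$. Hence $r$ can be reached from every $j$.

List the other vertices as $j_1,\ldots,j_4$, in order of weakly decreasing distance to $r$. Let $j_s\to k_s$ be the first arrow on a shortest path from $j_s$ to $r$, and set
\begin{equation*}
f_s=P_{j_s},\quad z_s=x_{j_sk_s} \quad (1\leq s\leq 4), \hspace{30pt} f_5=P,\quad z_5=q_o.
\end{equation*}
Each $z_s$ occurs in exactly one term of $\init_wf_s$, and to the first power. If $s<t\leq 4$, then $k_t$ is strictly closer to $r$ than $j_s$ is. Therefore $j_s\notin\{j_t,k_t\}$, and $z_t$ does not occur in $f_s$. Also, $z_5$ occurs in none of $f_1,\ldots,f_4$. Lemma \ref{lem:elimination} now proves the theorem.
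\end{proof}

\begin{example}
Let $w$ be $1$ on $4$, $014$, $023$, $123$ and $0$ elsewhere. This gives subdivision 10 of \cite{Corey}, one of the two that require a separate argument there. We may take $o=01234$ and $r=0$, with the arrows $4\to2$, $3\to0$, $2\to0$, and $1\to0$. The five initial forms are
\begin{gather*}
q_2\,\underline{q_{013}}-q_3q_{012}, \hspace{20pt} q_0\,\underline{q_{124}}-q_1q_{024}, \hspace{20pt} q_0\,\underline{q_{134}}-q_1q_{034},\\
q_0\,\underline{q_{234}}-q_2q_{034}+q_3q_{024}, \hspace{20pt} q_0\,\underline{q_{01234}}-q_{012}q_{034}+q_{013}q_{024},
\end{gather*}
and we solve for the underlined variables in turn.
\end{example}

\section{The Chow quotient of $\bS_5$ and its log canonical model}
\label{sec:chow}

\subsection{Tropical compactifications}
We use the following general results, which are also the ones underlying \cite[\S 7]{Corey}. For a cone $\tau$ of a fan in $N_{\RR}$, we regard $\St(\tau)$ as a fan in $N_{\RR}/\Span\tau$.

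\begin{proposition}
\label{prop:schon}
Let $Z$ be a closed subvariety of a torus $T$ whose nonempty initial degenerations are smooth and irreducible. Let $\Sigma$ be a pointed rational fan with support $\Trop Z$, and let $Z(\Sigma)$ be the closure of $Z$ in the toric variety $X(\Sigma)$.
\begin{enumerate}
\item The variety $Z(\Sigma)$ is proper, and the multiplication map $T\times Z(\Sigma)\to X(\Sigma)$ is smooth and surjective. In particular, if $X(\Sigma)$ is smooth, then $Z(\Sigma)$ is smooth with simple normal crossings boundary.
\item Every refinement of $\Sigma$ induces a log crepant birational morphism to $Z(\Sigma)$.
\item If no $|\St(\tau)|$ with $\tau\in\Sigma$ is invariant under translation by a line, then $Z(\Sigma)$ is the log canonical compactification of $Z$.
\end{enumerate}
\end{proposition}

Part (1) is \cite[Proposition~3.9]{HelmKatz} together with \cite[Theorem~1.5]{LuxtonQu}, and (2) is \cite[Theorem~1.4]{Tevelev}. For (3), the intersection of $Z(\Sigma)$ with the torus orbit of $\tau$ is irreducible by \cite[Lemma~3.6]{HelmKatz}, and its tropicalization is $|\St(\tau)|$. So none of these intersections is preserved by a nontrivial subtorus of its orbit. This is the criterion of \cite[Theorems~3.1 and 9.1]{HKT}, in the form stated in \cite[\S 2.4]{LuxtonQu}.

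\subsection{Cubes and pentagons}
From now on, vertices and edges belong to the Clebsch graph, and different letters among $i,j,k,l,m$ denote different elements of $[5]$. Let $f_{\lambda}$ be the standard basis of $\RR^{E(5)}$, and put $f_S=\sum_{\lambda\in S}f_{\lambda}$. The space $L$ of affine functions is spanned by the $f_F$ with $F$ a half. We write $\equiv$ for congruence modulo $L$. The torus $T_{E(5)}/H$ has cocharacter lattice $N=\ZZ^{E(5)}/(L\cap\ZZ^{E(5)})$, and we regard $\TS_5^{\circ}$ and all cones as subsets of $N_{\RR}$.

Given $w\in\RR^{E(5)}$, the \textit{weight} of an edge $\{\lambda,\mu\}$ is $w_{\lambda}+w_{\mu}$. Its \textit{excess} is its weight minus the least weight of an edge of the same color, and it is \textit{tight} if its excess is $0$. The sum $e_\lambda+e_\mu$ depends only on the color, so excesses depend only on $w$ modulo $L$. Let $\Dr(5)\subset N_{\RR}$ be the set of $w$ for which every color has at least two tight edges. By \eqref{eq:quadrics}, we have $\TS_5^{\circ}\subset\Dr(5)$.

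A \textit{cube} with directions $i,j,k$ is an orbit $C$ of the group $\langle g_i,g_j,g_k\rangle$. By \eqref{eq:halves}, it is the union of two of the four sets $F_l^{\pm}\cap F_m^{\pm}$, which differ in both signs. We call them the \textit{sides} of $C$. The other two are the sides of the complementary cube, and every edge of direction $l$ or $m$ joins the two cubes. A \textit{quad} of $C$ is a set consisting of two vertices from each side. Every vertex of $C$ is adjacent to three of the four vertices on the other side, so every quad contains an edge.

The indicator functions of the two sides differ by an affine function. Hence $r_C:=\frac12f_C$ is congruent to each of them, and defines an element of $N$. For $o\in C$ we also have
\begin{equation}
\label{eq:relation}
r_C+f_{g_lo}+f_{g_mo}\equiv f_o+f_{g_lg_mo}.
\end{equation}
Indeed, let $d(\lambda)=|(\lambda\sd o)\cap\{i,j,k\}|$, an affine function. It equals $0$ at $o$ and $g_lg_mo$, and $2$ on the rest of $C$. It equals $3$ at $g_lo$ and $g_mo$, and $1$ on the rest of the complement. So the two sides of \eqref{eq:relation} differ by $\frac12(d-1)$.

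A \textit{pentagon} is the vertex set of a $5$-cycle; such a cycle uses each direction once. We will show that the maximal cones of $\Sigma_5$ are the following:
\begin{enumerate}[label=(\Roman*)]
\item the cone generated by $r_C$ and the $f_{\lambda}$ with $\lambda\in S$, where $S$ is a quad of a cube $C$;
\item the cone generated by the $f_{\lambda}$ with $\lambda\in S$, where $S$ is a pentagon.
\end{enumerate}
There are $20\cdot 36+192=912$ of them, in agreement with the computation in \cite{Corey}.

\begin{lemma}
\label{lem:unimodular}
Each cone of type \textup{(I)} or \textup{(II)} lies in $\Dr(5)$, and its five generators extend to a basis of $N$.
\end{lemma}

\begin{proof}
Say that $f_{\lambda}$ \textit{covers} the five edges at $\lambda$, and that $r_C$ covers the twelve edges in $C$. Each of these vectors has excess $1$ on the edges it covers and $0$ on the others.

Together, the generators of a cone cover at most two edges of each color. In type (I), a color of direction $i$, $j$, or $k$ has two edges disjoint from $C$, and each of the halves $F_l^{\pm}$, $F_m^{\pm}$ contains just two vertices of $S$. In type (II), let the cycle be $v_0,\ldots,v_4$ with $v_1=g_iv_0$. By \eqref{eq:halves}, the halves $F_i^{\pm}$ meet $S$ in $\{v_0,v_1,v_3\}$ and $\{v_2,v_4\}$, and $v_0,v_1$ lie on the same edge. The uncovered edges are tight throughout the cone, which therefore lies in $\Dr(5)$.

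Each generator $\rho$ covers an edge that no other generator covers. For $r_C$, take an edge in the quad $C\setminus S$. For $f_{\lambda}$, take an edge at $\lambda$ that leaves $C$ in type (I), or leaves $S$ in type (II). Let $c_{\rho}(w)$ be the weight of this edge minus the weight of a fixed uncovered edge of the same color. The $c_{\rho}$ are integral linear forms on $N$ that are dual to the generators, which proves the last assertion.
\end{proof}

\begin{lemma}
\label{lem:cover}
Every $w\in\Dr(5)$ lies in a cone of type \textup{(I)} or \textup{(II)}.
\end{lemma}

\begin{proof}
Let $B$ be the union of two edges of color $F_i^{+}$ and two of color $F_i^{-}$, and let $o\in B\cap F_i^{+}$. The last two edges pass through $g_jo$ and $g_mo$ for some $j,m$. If the edge in $B\cap F_i^{+}$ that avoids $o$ passes through $g_mg_jo$, then $B$ is a cube. Otherwise it passes through some $g_kg_jo$, and $B$ is an \textit{octagon}, by which we mean the vertex set $\{v_s : s\in\ZZ/8\}$ of a closed walk with directions $j,k,l,m,j,k,l,m$. In an octagon, $v_{s+4}=g_iv_s$.

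Adding a multiple of $f_{F_i^+}-f_{F_i^-}$ to $w$ shifts the weights in the colors $F_i^{\pm}$ by opposite amounts and fixes all other weights. So we may assume that, for each $i$, the colors $F_i^{\pm}$ have the same least weight $\alpha_i$. After adding a constant, $\min_i\alpha_i=0$, and all edges have nonnegative weight. Choose $i$ with $\alpha_i=0$, and form $B$ as above from tight edges. The sum of $w$ over $B$ is $0$, so every edge in a perfect matching of $B$ has weight $0$.

Suppose that $B$ is a cube, with complement $C$. All edges in $B$ have weight $0$, so $w$ takes opposite constant values on its two sides. We add multiples of the differences of the indicator functions of the sides, first for $B$ and then for $C$. In this way we arrange that $w=0$ on $B$, and that $w$ has the same minimum $c$ on both sides of $C$. The weights of the edges in $C$ are unchanged. Each side of $C$ is matched with a side of $B$ by the four edges of one color, so $c$ is attained at least twice on each side. Thus $w=c$ on a quad of $C$. This quad contains an edge, so $c\geq0$. If $S$ is the complementary quad, then
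\begin{equation*}
w=2c\,r_C+\sum_{\lambda\in S}(w_{\lambda}-c)f_{\lambda}
\end{equation*}
lies in a cone of type (I).

Now suppose that $B$ is not a cube, so it is an octagon $\{v_s\}$. Then $w_{v_{s+1}}=-w_{v_s}$ and $w_{v_{s+4}}=-w_{v_s}$ for all $s$, which forces $w=0$ on $B$. Since $B$ contains edges of every direction, $\alpha_0=\cdots=\alpha_4=0$. A vertex of $F_i^{\pm}$ has a neighbor on each edge of color $F_i^{\mp}$, hence a neighbor in $B$, and so $w\geq 0$. It follows that an edge is tight exactly when it avoids the support $S$ of $w$.

The complement of $B$ also consists of two edges of each color $F_i^{\pm}$, and it is not a cube. So it is an octagon $\{u_s\}$ containing $S$. The vertices $u_s,u_{s+3},u_{s+6}$ are pairwise nonadjacent, and by \eqref{eq:halves} they lie in the half that contains $\{u_s,u_{s+1}\}$. They therefore lie on three edges of one color, and cannot all belong to $S$. In other words, $S$ has no three consecutive elements in the cyclic order
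\begin{equation*}
u_0,\ u_3,\ u_6,\ u_1,\ u_4,\ u_7,\ u_2,\ u_5.
\end{equation*}
Enlarge $S$ to a maximal set with this property, and consider the distances in this order between successive omitted vertices. They are at most $3$ and their sum is $8$. By maximality, any two successive distances have sum at least $4$. Up to rotation they are $(3,3,2)$, $(2,2,2,2)$, or $(3,1,3,1)$. After a shift of the indices, the enlarged set is therefore
\begin{equation*}
\{u_0,u_1,u_2,u_3,u_4\}, \hspace{15pt} \{u_0,u_2,u_4,u_6\}, \hspace{15pt}\text{or}\hspace{15pt} \{u_0,u_1,u_4,u_5\}.
\end{equation*}
The first is a pentagon. Each of the others consists of two disjoint edges of the cube through $u_0,u_1,u_2,u_4$, so it is a quad.
\end{proof}

\begin{lemma}
\label{lem:secondary}
Each cone $\sigma$ of type \textup{(I)} or \textup{(II)} belongs to the secondary fan of $\Delta(5)$.
\end{lemma}

\begin{proof}
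We first show that $\Delta_w$ determines the tight edges of $w$. If a cell $Q$ contains an edge, then that edge is tight and $Q$ contains every tight edge of its color; this is clear once $w$ is made zero on $Q$ and positive elsewhere. Conversely, the four vectors $e_{\lambda}-e_{\mu}$ given by the edges of a color $F$ are pairwise orthogonal. So, after adding an affine function, $w$ is constant on each of these edges. Subtracting a large multiple of $f_F$ then shows that the tight edges of color $F$ form a cell.

Now let $w$ lie in the relative interior of $\sigma$, and let $Q\in\Delta_w$. No covered edge is tight, so $Q$ contains none. We claim that each generator of $\sigma$ is affine on $Q$. A generator $f_{\lambda}$ vanishes on $Q$ if $\lambda\notin Q$. If $\lambda\in Q$, then $Q$ contains no neighbor of $\lambda$, and $f_{\lambda}$ agrees on $Q$ with $\mu\mapsto1-\frac12|\lambda\sd\mu|$. For a generator $r_C$, the claim is clear if $Q$ misses a side of $C$. Otherwise $Q\cap C$ is a pair $\{o,g_lg_mo\}$ of opposite vertices. If $g_lo$ were in $Q$, then $Q$ would contain two edges of the color of $\{o,g_lo\}$, and hence two vertices on one side of $C$. So $g_lo\notin Q$, and likewise $g_mo\notin Q$. Restricted to $Q$, the relation \eqref{eq:relation} reads $r_C\equiv2r_C$, which proves the claim.

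Let $U$ be the relatively open secondary cone containing $w$. Its span consists of the functions that are affine on every cell of $\Delta_w$, so it contains $\sigma$. All points of $U$ have the same tight edges as $w$. Hence $U\subset\Dr(5)$, and Lemma \ref{lem:cover} gives $\dim U\leq5$, so $U$ and $\sigma$ have the same span. For the same reason, the forms $c_{\rho}$ from Lemma \ref{lem:unimodular} are positive on $U$. Thus $U$ is an open subset of the relative interior of $\sigma$. As $w$ varies, these sets partition the relative interior, which is connected, so there is only one of them.
\end{proof}

\subsection{The walls}
\label{sec:walls}

By the last three lemmas, the cones (I) and (II) and their faces form a smooth subfan of the secondary fan, with support $\Dr(5)$. Different generators cover different sets of edges, so they span different rays. A \textit{wall} is a cone of dimension $4$, and a \textit{completion} of a wall is a generator that extends it to a maximal cone.

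A quad contains $0$, $1$, or $2$ pairs of opposite vertices of its cube. Accordingly, it spans a square, a path with three different directions, or two edges of one color. Four vertices of a pentagon span such a path. So there are four kinds of walls. In the last three, the wall is generated by the $f_{\lambda}$ with $\lambda$ in a set $S$ of four vertices.
\begin{enumerate}[label=(\alph*)]
\item The wall is generated by $r_C$ and three vertices, of which $\lambda$ is alone on its side. The completions are the other three vertices of that side. Their sum is congruent to $r_C-f_{\lambda}$.
\item The set $S$ is a square. The completions are the $r_C$ for the three cubes containing $S$. Their sum is $f_S+\frac12f_{E(5)}\equiv f_S$.
\item The set $S$ is a path from $o$ to $g_lg_mo$ with directions $i,j,k$. It lies in one cube $C$ and two pentagons, and the completions are $r_C$, $f_{g_lo}$, and $f_{g_mo}$. Their sum is given by \eqref{eq:relation}.
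\item The set $S=\langle g_i,g_jg_k\rangle o=\langle g_i,g_lg_m\rangle o$ consists of two edges of color $F_i^{\pm}$. The completions are $r_C$ and $r_{C'}$, for the cubes through $o$ with directions $i,j,k$ and $i,l,m$. Their sum is $f_S+\frac12f_{F_i^{\mp}}\equiv f_S$.
\end{enumerate}
In every case the sum of the completions lies in the span of the wall. This gives a direct proof of the following equality, which is due to Rinc\'on \cite[Theorem~4.5]{Rincon}.

\begin{lemma}
\label{lem:support}
We have $\TS_5^{\circ}=\Dr(5)$. Hence the maximal cones of $\Sigma_5$ are the cones \textup{(I)} and \textup{(II)}.
\end{lemma}

\begin{proof}
The set $\TS_5^{\circ}\subset N_{\RR}$ is pure of dimension $5$. Extend its multiplicities by zero to $\Dr(5)$. By balancing, the multiplicity is constant on the interior of each maximal cone. Modulo a wall, the completions span two or three distinct rays and have sum zero, so this is their only linear relation up to scaling. Balancing therefore forces all maximal cones at a wall to have the same multiplicity.

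Walls of type (a) connect all cones with the same cube. Walls of type (b) connect all cubes through a given vertex, and hence all cubes, since any two vertices lie in a common cube. Walls of type (c) connect each pentagon to a cube. So the multiplicity is the same on all maximal cones, and it is nonzero.
\end{proof}

We can now define $\Sigma_5'$. At a wall of type (d), the six generators $r_C$, $r_{C'}$, and $f_{\lambda}$ for $\lambda\in S$ satisfy the single relation $r_C+r_{C'}\equiv f_S$. They therefore generate a pointed cone, which is the union of the two maximal cones at the wall. Its facets are obtained by omitting one of $r_C,r_{C'}$ and one $f_{\lambda}$, so they are walls of type (a). A maximal cone of $\Sigma_5$ has at most one wall of type (d). Hence deleting these $60$ walls, and merging the two cones at each of them, gives a fan $\Sigma_5'$ refined by $\Sigma_5$. This is the fan constructed in \cite[\S 7]{Corey}, where the deleted walls appear as the orbit of $S=\{3,014,4,013\}$ and the same relation is used. By (a), (b), and (c), every wall of $\Sigma_5'$ lies in exactly three maximal cones.

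\begin{proof}[Proof of Theorem \ref{thm:lc}]
Let $Z=\bS_5^{\circ}/H$. A splitting $T_{E(5)}\cong\GGm^5\times T_{E(5)}/H$ gives $\init_w\bS_5^{\circ}\cong\GGm^5\times\init_wZ$. By Theorem \ref{thm:smooth} and Lemma \ref{lem:support}, Proposition \ref{prop:schon} applies to $Z$ with either of the fans $\Sigma_5$ and $\Sigma_5'$. The variety $Z(\Sigma_5)$ is proper, so it is closed in the toric variety of the secondary fan and equals $\chow{\bS_5}{H}$. By Lemma \ref{lem:unimodular} and part (1), it is smooth with simple normal crossings boundary. By part (2), its morphism to $Y=Z(\Sigma_5')$ is a log crepant resolution.

It remains to check the hypothesis of part (3) for $\Sigma_5'$. Suppose that $|\St(\tau)|$ is invariant under translation by a line $\ell$, and let $\sigma$ be a maximal cone of $\St(\tau)$. Near a relative interior point of $\sigma$, the set $|\St(\tau)|$ agrees with the linear space $\Span\sigma$, so $\ell\subset\Span\sigma$. Since $\sigma$ is pointed, one of its facets is not parallel to $\ell$. A translation along $\ell$ then carries a relative interior point of this facet into the relative interior of $\sigma$. But $|\St(\tau)|$ is a union of three distinct half-spaces with a common boundary near the first point, and a linear space near the second. This contradiction shows that $Y$ is the log canonical model.
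\end{proof}

\end{document}
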